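\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Sg}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A proof of Borg's conjecture on $t$-intersecting\\ families of signed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite family $\F$ of finite sets, let $\Sg_{\F,k}$ consist of the members of $\F$ with each point given one of $k$ signs. Borg conjectured that, for every $\F$, some largest $t$-intersecting subfamily of $\Sg_{\F,k}$ is a $t$-star if $k\ge t+1$, and that all of them are if $k\ge t+2$. We prove both statements and determine exactly when uniqueness fails at $k=t+1$. Both thresholds are best possible. For $t\ge2$, the earlier thresholds for general $\F$ grew with the size of its members. The proof develops the averaging over global labellings that Holroyd and Talbot used for lexicographic products. The same approach shows that the intersection density of a wreath product $G\wr H$ of transitive groups equals that of $G$.
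\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A \emph{$k$-signed set} with \emph{support} $F\subseteq[n]$ is a function $A\colon F\to[k]$, identified with the set of pairs $\{(i,A(i)):i\in F\}$. For $\F\subseteq2^{[n]}$, let $\Sg_{\F,k}$ be the family of all $k$-signed sets whose support belongs to $\F$.

A family $\A$ is \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all $A,B\in\A$, including $A=B$. A \emph{$t$-star} of $\Sg_{\F,k}$ consists of all members that contain a fixed signed set of size $t$, called its \emph{centre}.

\begin{conjecture}[Borg \cite{Borg09,BorgSurvey}]
For every $t\ge1$ there are integers $k_0(t)$ and $k_0'(t)$ such that, for every family $\F$:
\begin{enumerate}
\item[(i)] if $k\ge k_0(t)$, some largest $t$-intersecting subfamily of $\Sg_{\F,k}$ is a $t$-star;
\item[(ii)] if $k\ge k_0'(t)$, every largest $t$-intersecting subfamily of $\Sg_{\F,k}$ is a $t$-star.
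\end{enumerate}
The least such integers are $k_0(t)=t+1$ and $k_0'(t)=t+2$.
\end{conjecture}

The existence of the thresholds was conjectured in \cite{Borg09}, and their values in \cite[Section~4]{BorgSurvey}.

\subsection*{Previous results}

\emph{Special families.} For $\F=\{[n]\}$ the threshold $t+1$ is due to Frankl and F\"uredi \cite{FF} when $t\ge15$. For all $t$ it is due to Ahlswede and Khachatrian \cite{AK} and to Frankl and Tokushige \cite{FT}. For $\F=\binom{[n]}r$ it follows from work of Bey \cite{Bey}.

\emph{General families.} If the members of $\F$ have size at most $r$, Borg \cite{Borg09} proved the conclusion of (ii) for $k\ge\binom rt\binom r{t+1}$. For $r$-uniform $\F$, a theorem of Kupavskii \cite{Kup} on spread families gives it for $k\ge24r$. The refinement by Wen and Lv \cite[Theorem~1.3]{WL} gives it for $k\ge2er$. To our knowledge, no threshold independent of $r$ was known for any $t\ge2$.

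\emph{The case $t=1$.} Holroyd and Talbot \cite{HT} proved (i) for $k\ge2$, in the language of graphs, when $\F$ is uniform and itself has a star as a largest intersecting subfamily. Borg \cite{Borg07} treated families compressed with respect to an element. He later related the problem to a weighted form of Chv\'atal's conjecture \cite{Borg11}. Chang, Liu and Liu \cite{CLL} recently proved the conjectures of Chv\'atal and Kleitman (see also \cite{EFF}). After a standard compression, Kleitman's conjecture gives the case $t=1$ of Theorem~\ref{main}(a) and Theorem~\ref{local} below, so we claim no novelty for those cases. Chv\'atal's statement is false for $t\ge2$, already for power sets.

\subsection*{New results}

Given $\F$, $k$ and $t$, put
\[
W(T)=\sum_{F\in\F,\ F\supseteq T}k^{|F|}\quad(T\subseteq[n]),
\qquad W^*=\max_{|J|=t}W(J).
\]
A $t$-star whose centre has support $J$ has $k^{-t}W(J)$ members. So a largest $t$-star has $k^{-t}W^*$ members.

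\begin{theorem}\label{main}
Let $t\ge1$ and $k\ge t+1$, and let $\F\subseteq2^{[n]}$ have a member of size at least $t$.
\begin{enumerate}
\item[(a)] Every $t$-intersecting $\A\subseteq\Sg_{\F,k}$ satisfies $|\A|\le k^{-t}W^*$.
\item[(b)] Equality is attained by a family that is not a $t$-star if and only if $k=t+1$ and $W(K)=W^*$ for some set $K$ of size $t+2$.
\end{enumerate}
\end{theorem}

This proves Borg's conjecture in full. To see that the thresholds cannot be lowered, take $\F=\{[t+2]\}$ and $k\ge2$. The signed sets with at least $t+1$ signs equal to $1$ form a $t$-intersecting family that is not a star. It has $1+(t+2)(k-1)$ members, while a $t$-star has $k^2=1+(k+1)(k-1)$. So it is larger than every star if $k\le t$, and equally large if $k=t+1$. (For $t=k=1$, take $\F=\binom{[3]}2$.)

The condition $W(K)=W^*$ says that every member of $\F$ containing $t$ points of $K$ contains all of $K$, and that the stars centred inside $K$ are largest. For $t=1$ this is the description of the exceptions conjectured in \cite{Borg07}.

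Behind (a) is a stronger fact. A single mixture of stars dominates $\A$ on every support at once, even when the number of signs varies from point to point. Write $\A_F$ for the set of members of $\A$ with support $F$.

\begin{theorem}\label{local}
Let $k_1,\dots,k_n\ge t+1$. Let $\A$ be a nonempty $t$-intersecting family of signed sets on $[n]$ in which the sign of $i$ lies in $[k_i]$. Then there is a probability distribution $\lambda$ on the $t$-subsets of $[n]$ such that
\[
|\A_F|\le\sum_{J\subseteq F,\ |J|=t}\lambda_J\prod_{i\in F\setminus J}k_i
\qquad\text{for every }F\subseteq[n].
\]
\end{theorem}

Summing over $F$ shows that a $t$-star is optimal for any family of supports, and for any nonnegative weights on the supports.

For example, replace each vertex of a graph $G$ by a clique, and join two cliques completely when the original vertices are adjacent. The independent sets of the new graph are exactly the signed independent sets of $G$. This gives the following.

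\begin{corollary}\label{graphs}
Replace the vertices of any graph by cliques, each of order at least $t+1$. Then, for every $r$, no $t$-intersecting family of independent $r$-sets of the resulting graph is larger than the largest $t$-star.
\end{corollary}

Holroyd and Talbot \cite{HT} proved this for $t=1$ and cliques of equal order, assuming that the conclusion already holds for the original graph. Section~\ref{wreath} gives a further application, to permutation groups.

\subsection*{The method}

Holroyd and Talbot view each signed set as the restriction of a global labelling $x\in\mathbb Z_k^n$. They compare $x$ with its shifts $x+(z,\dots,z)$, $z\ne0$, which disagree with it everywhere, and they average over labellings. Their averaging needs one centre that is optimal in every class of labellings. This is why they need a hypothesis on the underlying family.

We keep the global labellings, and use linear combinations of all shifts that fix fewer than $t$ coordinates. Such operators come from the spectral proofs of Wilson \cite{Wilson} and Friedgut \cite{Friedgut}. The new step is to choose the combination so that the inner product of functions supported on a $t$-intersecting set becomes a positive semidefinite form that \emph{ignores all Fourier levels below $t$}. This form produces a random centre that works for all supports simultaneously.

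For $t=1$, choosing a random centre from the Fourier spectrum is an idea of Kahn; see \cite{CLL,EFF}. Galicza and Pete \cite{GP} use the spectrum in a similar way, to bound what a set of coordinates reveals about a function.

The proofs of Theorems~\ref{main} and~\ref{local} use no earlier intersection theorem.

\section{Two bilinear forms}\label{forms}

Fix $t\ge1$ and $k\ge t+1$, and put $\theta=1/(k-1)$, so that $t\theta\le1$. Give $\Omega=[k]^n$ the uniform probability measure. For $u,v\colon\Omega\to\mathbb R$ let $\ip uv=\E[uv]$.

Let $E_i$ be the operator that averages over coordinate $i$, and let $L_i=I-E_i$. These are commuting orthogonal projections. Hence every $u$ has the orthogonal decomposition
\[
u=\sum_{T\subseteq[n]}u_T,\qquad u_T=\prod_{i\in T}L_i\prod_{i\notin T}E_i\,u .
\]
The function $u_T$ depends only on the coordinates in $T$, and $u_\emptyset=\E u$. If $u$ depends only on the coordinates in $F$, then $u_T=0$ unless $T\subseteq F$.

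For a real sequence $\gamma=(\gamma_j)_{j\ge0}$ define
\[
[u,v]_\gamma=\sum_{T\subseteq[n]}\gamma_{|T|}\ip{u_T}{v_T}.
\]
Call $U\subseteq\Omega$ \emph{$t$-intersecting} if any two of its points agree in at least $t$ coordinates.

\begin{lemma}\label{invisible}
Let $Q$ be a real polynomial of degree less than $t$, and let $\gamma_j=1-(-\theta)^jQ(j)$. If $u$ and $v$ vanish outside a $t$-intersecting set $U$, then $[u,v]_\gamma=\ip uv$.
\end{lemma}

\begin{proof}
Let $N_iu(x)$ be the average of $u$ over the $k-1$ points that differ from $x$ exactly in coordinate $i$. Then
\[
N_i=\frac{kE_i-I}{k-1}=E_i-\theta L_i .
\]
For $0\le s<t$ put
\[
D_s=\sum_{|J|=s}\ \prod_{i\in J}L_i\prod_{i\notin J}N_i .
\]
The value $D_su(x)$ is a linear combination of values $u(y)$ at points $y$ that agree with $x$ in at most $s$ coordinates. If $x\in U$, all such $y$ lie outside $U$. So $D_su$ vanishes on $U$, and $\ip{D_su}v=0$.

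The term of $D_s$ indexed by $J$ annihilates $u_T$ unless $J\subseteq T$. In that case it multiplies $u_T$ by $(-\theta)^{|T|-s}$. Therefore
\[
\sum_T\binom{|T|}s(-\theta)^{|T|}\ip{u_T}{v_T}=0\qquad(0\le s<t).
\]
The polynomials $\binom js$ with $0\le s<t$ span all polynomials in $j$ of degree less than $t$. So $\sum_T(-\theta)^{|T|}Q(|T|)\ip{u_T}{v_T}=0$, which is the claim.
\end{proof}

We use two sequences of this kind. Define the polynomial $P$ and the sequences $c$ and $b$ by
\[
P(j)=\sum_{s=0}^{t-1}\binom js(-k)^s,\qquad
c_j=1-(-\theta)^jP(j),\qquad
b_j=1-(-\theta)^j(1-k)P(j-1).
\]

\begin{lemma}\label{signs}
These sequences have the following properties.
\begin{enumerate}
\item[(i)] $c_j=0$ for $0\le j<t$, and $c_j\ge0$ for all $j\ge t$.
\item[(ii)] If $j\ge t$, and either $j-t$ is even or $k\ge t+2$, then $c_j>0$.
\item[(iii)] $b_0=k^t$, and $b_j=c_{j-1}$ for $j\ge1$.
\end{enumerate}
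\end{lemma}

\begin{proof}
Note that $(-\theta)(1-k)=1$. For $0\le j<t$ the binomial theorem gives $P(j)=(1-k)^j$, so $c_j=0$.

Pascal's rule gives
\[
P(j+1)=(1-k)P(j)-\binom j{t-1}(-k)^t .
\]
Hence $c_{j+1}-c_j=(-\theta)^{j+1}\binom j{t-1}(-k)^t$. Summing from $j=t-1$, we obtain for $m\ge0$
\[
c_{t+m}=(k\theta)^t\sum_{\ell=0}^m(-1)^\ell d_\ell,
\qquad d_\ell=\binom{t-1+\ell}{\ell}\theta^\ell>0 .
\]
Now
\[
\frac{d_{\ell+1}}{d_\ell}=\theta\,\frac{t+\ell}{\ell+1}\le t\theta\le1,
\]
and the last inequality is strict if $k\ge t+2$. Group the alternating sum as $(d_0-d_1)+(d_2-d_3)+\cdots$. Every bracket is nonnegative, and is positive if $k\ge t+2$. If $m$ is even, the positive term $d_m$ is left over. This proves (i) and (ii).

For $j\ge1$, the identity $b_j=c_{j-1}$ follows from $(-\theta)(1-k)=1$. Finally, $\binom{-1}s=(-1)^s$ gives $P(-1)=1+k+\dots+k^{t-1}$. So $b_0=1+(k-1)P(-1)=k^t$.
\end{proof}

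\section{Proof of Theorem \ref{main}}

Let $\A$ be a nonempty $t$-intersecting family of $k$-signed sets on $[n]$. Consider the global labellings that extend a member of $\A$:
\[
U=\{x\in\Omega:\ x|_F\in\A\text{ for some }F\subseteq[n]\}.
\]
This set is $t$-intersecting. Put
\[
f=\mathbf 1_U,\qquad \mu=\E f>0,\qquad m_T=c_{|T|}\,\|f_T\|^2 .
\]
By Lemma~\ref{signs}, $m_T\ge0$ for all $T$, and $m_T=0$ when $|T|<t$.

\begin{proposition}\label{key}
We have $\sum_Tm_T=\mu\le k^{-t}$, and
\begin{equation}\label{eq:key}
k^{-|F|}\,|\A_F|\le\sum_{T\subseteq F}m_T\qquad\text{for every }F\subseteq[n].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{invisible}, $\sum_Tm_T=[f,f]_c=\ip ff=\mu$. The same lemma and Lemma~\ref{signs}(iii) give
\begin{equation}\label{eq:global}
\mu=[f,f]_b=k^t\mu^2+\sum_{T\ne\emptyset}c_{|T|-1}\|f_T\|^2 .
\end{equation}
The last sum is nonnegative, so $\mu\le k^{-t}$.

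Fix $F$. Let $h$ be the indicator function of $\{x\in\Omega:x|_F\in\A_F\}$, and let $a=\E h=k^{-|F|}|\A_F|$. Since $h$ vanishes outside $U$, Lemma~\ref{invisible} gives
\[
[h,h]_c=\ip hh=a,\qquad [h,f]_c=\ip hf=a .
\]
The function $h$ depends only on the coordinates in $F$, so $h_T=0$ unless $T\subseteq F$. As every $c_j$ is nonnegative, the Cauchy--Schwarz inequality yields
\[
a^2=\Big(\sum_{T\subseteq F}c_{|T|}\ip{h_T}{f_T}\Big)^2
\le[h,h]_c\sum_{T\subseteq F}c_{|T|}\|f_T\|^2
=a\sum_{T\subseteq F}m_T .
\]
This proves \eqref{eq:key}.
\end{proof}

\subsection*{The bound}

Suppose now that $\A\subseteq\Sg_{\F,k}$. The function $W$ is nonincreasing under inclusion, so $W(T)\le W^*$ whenever $|T|\ge t$. Multiply \eqref{eq:key} by $k^{|F|}$ and sum over $F\in\F$. This gives
\begin{equation}\label{eq:chain}
|\A|\le\sum_{|T|\ge t}m_TW(T)\le\mu W^*\le k^{-t}W^*,
\end{equation}
which is part (a).

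\subsection*{The exceptional case}

Suppose that $k=t+1$, $|K|=t+2$ and $W(K)=W^*$. Let $\B$ consist of the members of $\Sg_{\F,k}$ that give sign $1$ to at least $t+1$ points of $K$. This family is $t$-intersecting. For each $F\in\F$ with $F\supseteq K$,
\[
k^{-|F|}\,|\B_F|=\frac{1+(t+2)(k-1)}{k^{t+2}}=k^{-t}.
\]
So $|\B|\ge k^{-t}W(K)=k^{-t}W^*$, and $\B$ attains the bound.

Since $W^*>0$, some $F\in\F$ contains $K$. Every signing of this $F$ with at most one sign different from $1$ belongs to $\B$. So the members of $\B$ have no common element, and $\B$ is not a $t$-star.

\subsection*{Uniqueness in all other cases}

Suppose that $|\A|=k^{-t}W^*$ and that we are not in the exceptional case. Equality holds throughout \eqref{eq:chain}, so $\mu=k^{-t}$. From \eqref{eq:global} and \eqref{eq:chain} respectively we obtain:
\begin{enumerate}
\item[(E1)] if $T\ne\emptyset$ and $c_{|T|-1}>0$, then $f_T=0$;
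\item[(E2)] if $c_{|T|}>0$ and $f_T\ne0$, then $W(T)=W^*$.
\end{enumerate}

We claim that $f_T=0$ whenever $|T|>t$. If $k\ge t+2$, or if $|T|-t$ is odd, this follows from (E1) and Lemma~\ref{signs}(ii). Otherwise $k=t+1$ and $|T|-t$ is even, so $|T|\ge t+2$ and $c_{|T|}>0$. If $f_T\ne0$, then by (E2) any $(t+2)$-subset $K$ of $T$ satisfies
\[
W^*\ge W(K)\ge W(T)=W^*.
\]
This is the exceptional case, which we excluded. The claim follows.

Choose an inclusion-maximal $T$ with $f_T\ne0$. Then $|T|\le t$, and
\[
\prod_{i\in T}L_i\,f=\sum_{T'\supseteq T}f_{T'}=f_T .
\]
For $z\in[k]^{[n]\setminus T}$, let $f^z$ be the function on $[k]^T$ obtained from $f$ by fixing the other coordinates to $z$. The last display shows that $\prod_{i\in T}L_i\,f^z=f_T\ne0$ for every $z$. So no $f^z$ is identically zero, and $\mu\ge k^{-|T|}$.

Since $\mu=k^{-t}$, it follows that $|T|=t$ and that each $f^z$ is the indicator of a single point $p^z\in[k]^T$. Consequently
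\[
f_T(y)=\prod_{i\in T}\Big(\mathbf 1[y_i=p^z_i]-\frac1k\Big)\qquad(y\in[k]^T).
\]
This function has its unique maximum at $y=p^z$. For $k\ge3$ this is because $1-1/k>1/k$. For $k=2$ we have $t=1$, and there is only one factor.

The left side does not depend on $z$, so $p^z=p$ is the same for all $z$. Thus $U=\{x:x|_T=p\}$. Every extension of a member $A\in\A$ to $[n]$ lies in $U$, and $k\ge2$, so $A$ contains $p$. Hence $\A$ lies in the $t$-star with centre $p$, and equals it by maximality. This proves part (b). \qed

\begin{remark}
For $k=t+1\ge3$ one can list all extremal families. By \cite{AK}, a $t$-intersecting subset of $[k]^n$ of measure $k^{-t}$ is either a $t$-star or the set of points containing at least $t+1$ elements of a fixed signed $(t+2)$-set. Apply this to $U$. It shows that an extremal $\A$ which is not a star is one of the families $\B$ above, up to renaming the signs at each point.
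\end{remark}

\section{Proof of Theorem \ref{local}}

\emph{Equal numbers of signs.} Suppose that every $k_i$ equals $k$. For each $T$ with $|T|\ge t$, let $J(T)$ consist of the $t$ smallest elements of $T$. Put
\[
\lambda_J=\frac1\mu\sum_{T:\ J(T)=J}m_T .
\]
By Proposition~\ref{key}, $\lambda$ is a probability distribution, and
\[
k^{-|F|}\,|\A_F|\le\mu\sum_{J\subseteq F}\lambda_J\le k^{-t}\sum_{J\subseteq F}\lambda_J .
\]
This is the required inequality.

\medskip
\emph{The general case.} We first compress. Fix a point $i$ and a sign $s\ne1$. In each member of $\A$ containing $(i,s)$, replace that pair by $(i,1)$, unless the resulting set is already in $\A$. This is the usual Erd\H os--Ko--Rado shift on the ground set of pairs, so it preserves the $t$-intersecting property. It also preserves each $|\A_F|$. A shift that changes the family increases the total number of signs equal to $1$. So after finitely many shifts we may assume that $\A$ is closed under changing signs to $1$.

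For a signed set $A$, let $Z(A)=\{i:(i,1)\in A\}$. Given $A,B\in\A$, change the sign of $A$ to $1$ at every point where $A$ and $B$ have the same sign different from $1$. The resulting member of $\A$ agrees with $B$ exactly on $Z(A)\cap Z(B)$. Hence $|Z(A)\cap Z(B)|\ge t$, and
\[
\G=\{Z\subseteq[n]:Z\supseteq Z(A)\text{ for some }A\in\A\}
\]
is $t$-intersecting.

Put $k=t+1$. The family of all $k$-signed sets $B$ on $[n]$ with $Z(B)\in\G$ is $t$-intersecting. Apply the case already proved to it. We obtain a distribution $\lambda$ on $t$-sets such that
\begin{equation}\label{eq:biased}
\Pr(Y\cap S\in\G)\le k^{-t}\sum_{J\subseteq S}\lambda_J\qquad\text{for all }S\subseteq[n],
\end{equation}
where $Y$ contains each point independently with probability $1/k$.

Let $R$ be independent of $Y$ and contain each $i$ independently with probability $k/k_i\le1$. Then $Y\cap R$ contains each $i$ independently with probability $1/k_i$. So $Y\cap R\cap F$ is distributed as $Z(A)$ for a uniformly random signing $A$ of $F$. Take $S=R\cap F$ in \eqref{eq:biased} and average over $R$:
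\[
\frac{|\A_F|}{\prod_{i\in F}k_i}\le\Pr(Y\cap R\cap F\in\G)
\le k^{-t}\sum_{J\subseteq F}\lambda_J\prod_{i\in J}\frac k{k_i}
=\sum_{J\subseteq F}\frac{\lambda_J}{\prod_{i\in J}k_i}.
\]
This proves the theorem. \qed

\section{Signs from a graph, and wreath products}\label{wreath}

For $t=1$, the relation ``different signs'' can be replaced by adjacency in any vertex-transitive graph.

Let $\Gamma$ be a finite simple vertex-transitive graph on $V$ with at least one edge. Let $\alpha$ be the proportion of its vertices in a largest independent set. Since $\Gamma$ is regular of positive degree, $\alpha\le1/2$. Say that functions $A\colon F\to V$ and $B\colon F'\to V$ \emph{meet} if $A(i)$ and $B(i)$ are equal or nonadjacent for some $i\in F\cap F'$.

\begin{theorem}\label{graphsigns}
Let $\A$ be a nonempty family of functions from nonempty subsets of $[n]$ to $V$, any two of which meet. Then there is a probability distribution $\lambda$ on $[n]$ such that
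\[
|\A_F|\le\alpha\,|V|^{|F|}\sum_{i\in F}\lambda_i\qquad\text{for every }F\subseteq[n].
\]
\end{theorem}

\begin{proof}
For nonempty $F$, let $\Gamma^F$ be the graph on $V^F$ in which two points are adjacent when they are adjacent in every coordinate. It is vertex-transitive. We use two standard facts, both proved by averaging as in the covering lemma of \cite{HT}.

First, a largest independent set of $\Gamma^F$ has density $\alpha$. Indeed, as $(g_i)$ ranges over $\operatorname{Aut}(\Gamma)^F$, the sets $\{(g_iv)_{i\in F}:v\in V\}$ induce copies of $\Gamma$ and cover all points equally often. This gives the upper bound. Restricting one coordinate to a largest independent set of $\Gamma$ gives the lower bound.

Second, if $I$ is independent in $\Gamma^F$ and $N(I)$ is its set of neighbours, then
\begin{equation}\label{eq:nbr}
|I|\le\alpha\,(|I|+|N(I)|).
\end{equation}
To see this, let $M$ be a largest independent set. The set $(M\setminus N(I))\cup I$ is independent, so $|M\cap(I\cup N(I))|\ge|I|$. Averaging over the images of $M$ under all automorphisms gives \eqref{eq:nbr}.

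As before, let $U\subseteq V^n$ be the set of labellings that extend a member of $\A$. Put $f=\mathbf 1_U$ and $\mu=\E f$, and decompose $f=\sum_Tf_T$ as in Section~\ref{forms}. The set $U$ is independent in $\Gamma^{[n]}$. So $0<\mu\le\alpha\le1/2$, and
\begin{equation}\label{eq:var}
0<\sum_{T\ne\emptyset}\|f_T\|^2=\mu(1-\mu)\le\alpha(1-\alpha).
\end{equation}

Fix a nonempty $F$. The set $\A_F$ is independent in $\Gamma^F$; let $a$ be its density. Let $\varphi=\sum_{T\subseteq F}f_T$, which is the conditional expectation of $f$ given the coordinates in $F$. Clearly $\varphi=1$ on $\A_F$.

Also $\varphi=0$ on $N(\A_F)$. For if $x|_F$ is adjacent to $A\in\A_F$, then no restriction of $x$ meets $A$, so $x\notin U$. By \eqref{eq:nbr}, $N(\A_F)$ has density at least $a(1-\alpha)/\alpha$. Therefore
\begin{align*}
\sum_{\emptyset\ne T\subseteq F}\|f_T\|^2=\E(\varphi-\mu)^2
&\ge a(1-\mu)^2+a\,\frac{1-\alpha}{\alpha}\,\mu^2\\
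&=a\Big(1-\alpha+\frac{(\alpha-\mu)^2}{\alpha}\Big)\ge a(1-\alpha).
\end{align*}
Put $\lambda_i=\sum_{T:\,\min T=i}\|f_T\|^2/(\mu(1-\mu))$. By \eqref{eq:var} this is a probability distribution, and the last display gives
\[
a(1-\alpha)\le\mu(1-\mu)\sum_{i\in F}\lambda_i\le\alpha(1-\alpha)\sum_{i\in F}\lambda_i. \qedhere
\]
\end{proof}

A subset of a permutation group is \emph{intersecting} if any two of its elements agree at some point. The \emph{intersection density} $\rho(G)$ of a finite transitive group $G$ is the largest size of an intersecting subset, divided by the order of a point stabiliser.

Ahmadi and Meagher \cite{AM} proved that $\rho(G\wr H)=1$ when $\rho(G)=\rho(H)=1$. Intersecting sets in wreath products are studied further in \cite{HKMM}. Theorem~\ref{graphsigns} determines the density in general.

\begin{corollary}
Let $G$ and $H$ be transitive permutation groups on finite sets $X$ and $Y$, with $|X|\ge2$. For the action of $G\wr H$ on $X\times Y$, we have $\rho(G\wr H)=\rho(G)$.
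\end{corollary}

\begin{proof}
Let $\Gamma$ be the graph on $G$ in which two permutations are adjacent if they agree nowhere. It is a Cayley graph, hence vertex-transitive. It has an edge by Jordan's theorem that a finite transitive group of degree at least two contains a derangement. Here $\alpha=\rho(G)/|X|$.

An element $((g_y)_{y\in Y},h)$ of $G\wr H$ sends $(x,y)$ to $(g_yx,hy)$. Encode it as the function with support
\[
F_h=\{(y,hy):y\in Y\}\subseteq Y\times Y
\]
that takes the value $g_y$ at $(y,hy)$. Two elements agree at some point exactly when their encodings meet.

Each point of $Y\times Y$ lies in exactly $|H|/|Y|$ of the sets $F_h$. So by Theorem~\ref{graphsigns}, an intersecting subset has size at most
\[
\alpha\,|G|^{|Y|}\sum_{h\in H}\sum_{i\in F_h}\lambda_i
=\alpha\,|G|^{|Y|}\frac{|H|}{|Y|}
=\rho(G)\,\frac{|G\wr H|}{|X||Y|}.
\]
To attain this bound, fix $y_0\in Y$ and a largest intersecting subset $I$ of $G$, and take all elements with $hy_0=y_0$ and $g_{y_0}\in I$.
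\end{proof}

\end{document}
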